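# THE EFFROS–HAHN PROPERTY FOR REGULAR INCLUSIONS AND TWISTED STEINBERG ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dokuchaev, Exel and Pinedo proved that every primitive ideal of a twisted Steinberg algebra is induced from isotropy, and asked whether the inducing ideal may be taken to be primitive. Otero Sánchez recently gave a counterexample in positive characteristic. We show that the answer is affirmative for second countable (not necessarily Hausdorff) twisted ample groupoids over an uncountable field of characteristic zero, whenever the isotropy groups are elementary amenable of finite Hirsch length. We also give counterexamples over every field. Together these results yield a necessary and sufficient condition, in terms of forbidden sections, for virtually solvable or linear isotropy in characteristic zero, and for abelian isotropy in every characteristic.

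## 1. Introduction

The conjecture of Effros and Hahn [10] was proved by Gootman and Rosenberg [12] and extended to groupoids by Ionescu and Williams [16]. It says that, under amenability and separability assumptions, each primitive ideal of a groupoid C\*-algebra is induced by a primitive ideal of an isotropy group C\*-algebra. In 2014 Exel conjectured the analogous statement for Steinberg algebras (see [23]).

Following [7] and [5], Steinberg [23] showed that every primitive ideal is induced by *some* ideal of an isotropy algebra. Dokuchaev, Exel and Pinedo [8: Theorem 12.14] extended this to twisted groupoids and to regular inclusions of algebras. They asked in [8: Question 12.15] whether the inducing ideal can be chosen primitive. When this is so for all primitive ideals, we will speak of the *Effros–Hahn property*.

The property holds when every nonzero module over each isotropy algebra has a maximal submodule ([23: Theorem 8], [8: 12.16]), a condition which already fails for the group algebra of $\mathbb Z$. It is also known for discrete unit spaces [8: 12.17] and for ultragraph algebras [9]. Nguyen [20] has described the primitive ideals of certain pullbacks of higher-rank graphs over uncountable fields.

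On the other hand, Otero Sánchez [21] disproved Exel's conjecture over fields of characteristic $p>0$, using the lamplighter group $C_p\wr\mathbb Z$. He asked whether it holds in characteristic zero, and whether it holds when the isotropy algebras have T-nilpotent Jacobson radicals.

Our purpose is to locate the border between the positive and the negative cases. We improve [8: Theorem 12.14] by producing a primitive inducing ideal in three situations. The first is that of von Neumann regular isotropy algebras (2.5). The second (4.7) covers second countable groupoids over uncountable fields whose isotropy groups are virtually polycyclic or, in characteristic zero, elementary amenable of finite Hirsch length. The third (5.2) concerns abelian isotropy groups of finite rank in any characteristic.

In section (6) we show that the property fails over every field for the isotropy group $\mathbb Z^{(\infty)}$, and over every countable field for $\mathbb Z$. Both questions of [21] therefore have negative answers. Nor is T-nilpotence necessary, since (5.2) applies to the Prüfer group $C_{p^\infty}$, whose group algebra in characteristic $p$ has a nonzero idempotent radical.

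Our main result (7.2) says that these are the only obstructions. Let $H$ be a countable group which is abelian or, in characteristic zero, virtually solvable or linear. Then all second countable twisted ample groupoids whose isotropy groups are sections of $H$ have the Effros–Hahn property if and only if $H$ has no section $\mathbb Z^{(\infty)}$, no section $C_p^{(\infty)}$ when the characteristic is $p>0$, and no section $\mathbb Z$ when the field is countable. Among virtually solvable groups, one case in positive characteristic is left undecided, see (7.5).

We use several classical ideas. Lemma (2.7) combines arguments of Amitsur [1], Martindale [19] and Dixmier [6]. Section (4) uses the direct limit modules of Bass [2], Dade's form of Clifford theory [4], and a standard fact on crossed products [22]. Example (6.2) modifies the example in [21], and the way we prove primitivity in section (6) goes back to Formanek [11] and Jordan [17].

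## 2. Induced ideals

Throughout, $K$ is a field of characteristic $p\ge 0$. Ideals are two-sided, and a primitive ideal is the annihilator of an irreducible left module. Modules over unital algebras are unital. When $p=0$, no group element is considered to have order $p$.

**2.1. Standing Hypotheses.** *$A=L_c(X)\subseteq B$ is a regular inclusion of $K$-algebras as in [8: 5.6]. We fix $x\in X$, and denote by $R=B(x)$ the isotropy algebra and by $\varepsilon:B\to R$ the isotropy projection.*

As in [8], $J_y$ is the ideal of functions in $A$ vanishing at $y$, and $N_y^w$ is the set of normalizers carrying $y$ to $w$. The germ module of a $B$-module $V$ is $V_{[x]}=V/J_xV$. An ideal $Q$ of $R$ induces the ideal
$$\operatorname{Ind}(Q)=\{b\in B:\varepsilon(BbB)\subseteq Q\}.$$
We quote the following from [8]. For (i) and (ii) see 5.21–5.30, for (iii) see 6.13, 8.3, 11.1 and 11.2, for (iv) see 11.4, 12.7 and 12.13, and for (v) see 11.5.

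**2.2. Proposition.**

(i) *The map $\varepsilon$ is linear, has kernel $J_xB+BJ_x$, and sends $a\in A$ to $a(x)1$. There is a subalgebra $C(x)\supseteq A\cup N_x^x$, mapped onto $R$, such that $\varepsilon(cb)=\varepsilon(c)\varepsilon(b)$ and $\varepsilon(bc)=\varepsilon(b)\varepsilon(c)$ for all $c\in C(x)$, $b\in B$.*

(ii) *A normalizer not in $N_y^w$ lies in $J_wB+BJ_y$.*

(iii) *Choose $t_y\in N_x^y$ for each $y$ in the orbit of $x$, with $t_x$ an idempotent of $A$. The entries $b_{wy}=\varepsilon(t_w^*bt_y)$ define a representation of $B$ by column-finite matrices over $R$. The ideal $\operatorname{Ind}(Q)$ consists of the elements having all entries in $Q$.*

(iv) *An irreducible $B$-module $V$ has a nonzero germ module at some point. If $T$ is a proper submodule of $V_{[x]}$, then $\operatorname{Ann}V=\operatorname{Ind}(\operatorname{Ann}(V_{[x]}/T))$.*

(v) *Primitive ideals induce primitive ideals.*

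Notice that $b_{xx}=\varepsilon(b)$, and that the matrix of $a\in A$ is diagonal with entries $a(y)$. For a normalizer $n$, the entry $n_{wy}$ is invertible if $n\in N_y^w$, and zero otherwise.

**2.3. Lemma.** *Let $L$ be an ideal of $B$, and let $Q,Q'$ be ideals of $R$.*

(i) *$\varepsilon(L)$ is an ideal, and $L\subseteq\operatorname{Ind}(Q)$ if and only if $\varepsilon(L)\subseteq Q$.*

(ii) *$\operatorname{Ind}(Q)\operatorname{Ind}(Q')\subseteq\operatorname{Ind}(QQ')$.*

(iii) *If $\varepsilon(b)\in\varepsilon(L)$, then $1_Ub1_U\in L$ for some compact open neighborhood $U$ of $x$.*

*Proof.* Point (i) follows from (2.2.i), and (ii) from (2.2.iii). In (iii) we have $b\in L+J_xB+BJ_x$, and finitely many elements of $J_x$ vanish on a common neighborhood of $x$. □

**2.4. Proposition.** *Let $V$ be an irreducible $B$-module with annihilator $I$, and suppose that $M=V_{[x]}$ is nonzero. Then*
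$$\varepsilon(I)M=0,\qquad\text{and}\qquad \varepsilon(L)M=M\ \text{ for every ideal } L\supsetneq I .$$
*If an irreducible $R$-module $W$ has these two properties, then $I=\operatorname{Ind}(\operatorname{Ann}W)$.*

*Proof.* The first identity is (2.2.iv) with $T=0$. If $T=\varepsilon(L)M$ is proper, then $L\subseteq\operatorname{Ind}(\operatorname{Ann}(M/T))=I$, which proves the second. Finally, $L=\operatorname{Ind}(\operatorname{Ann}W)$ contains $I$ and satisfies $\varepsilon(L)W=0$, so $L=I$. □

**2.5. Theorem.** *Let $V$ be an irreducible $B$-module with $V_{[x]}\ne0$. If $B(x)$ is von Neumann regular, then $\operatorname{Ann}V$ is induced by a primitive ideal of $B(x)$.*

*Proof.* Pick a nonzero $m\in M=V_{[x]}$, and let $W$ be an irreducible quotient of $Rm$. Suppose that $\mathfrak cM=M$ for an ideal $\mathfrak c$, and write $m=\sum c_im_i$ with $c_i\in\mathfrak c$. The right ideal $\sum c_iR$ is generated by an idempotent $e\in\mathfrak c$. Then $em=m$, so $\mathfrak cW=W$. Now apply (2.4). □

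Our other results need a bound on the number of ideals $L$ to be tested in (2.4).

**2.6. Lemma** (Amitsur). *Let $K$ be infinite. A division algebra of dimension less than $|K|$ is algebraic. Consequently, if $Z\to Z'$ is a unital homomorphism of commutative algebras and $\dim Z'<|K|$, then maximal ideals of $Z'$ pull back to maximal ideals of $Z$.*

*Proof.* If $c$ is transcendental, the elements $(c-\lambda)^{-1}$, $\lambda\in K$, are linearly independent. The second assertion follows because a subalgebra of an algebraic field extension is a field. □

**2.7. Lemma.** *Let $\kappa\geq\dim B$ be an infinite cardinal, and let $I$ be a primitive ideal of $B$. There is a set $\Sigma\subseteq B\setminus I$, with $|\Sigma|\le\kappa$, which meets every ideal properly containing $I$.*

*Proof.* We may suppose that $I=0$. If $|K|\le\kappa$, take $\Sigma=B\setminus\{0\}$. Otherwise let $B_0$ be a subring of cardinality at most $\kappa$ which spans $B$. We will show that $\Sigma=B_0\setminus\{0\}$ works.

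Let $V$ be a faithful irreducible module and $L$ a nonzero ideal. Choose a nonzero $b=\sum_{i=1}^n\lambda_ib_i\in L$, with $\lambda_i\in K$, $b_i\in B_0$ and $n$ minimal. For $r\in B_0$, the element $brb_1-b_1rb\in L$ has a shorter such expression. Hence $brb_1=b_1rb$ for all $r\in B$.

Fix $v$ with $b_1v\ne0$, and define $c\in\operatorname{End}_B(V)$ by $c(rb_1v)=rbv$. This is well defined: if $rb_1v=0$, then $b_1Brbv=bBrb_1v=0$, whence $rbv=0$. Moreover $cb_1=b$ as operators, since $c(b_1rb_1v)=b_1rbv=brb_1v$.

As $\dim\operatorname{End}_B(V)\le\dim V\le\kappa$, the nonzero element $c$ is algebraic by (2.6). So $1=\sum_{j=1}^d\mu_jc^j$ for some $\mu_j\in K$. Since $B$ is prime, there are $r_i\in B_0$ with
$$e=b_1r_1b_1\cdots r_{d-1}b_1\ne0 .$$
For $1\le j\le d$, the operator $c^je$ is obtained by replacing $j$ of the factors $b_1$ by $b$, so it lies in $L$. Thus $e\in L\cap B_0$. □

## 3. Twisted group algebras of abelian groups

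A twisted group algebra $K^\omega[H]$ has a basis of units $u_g$, $g\in H$, with $u_gu_h\in K^*u_{gh}$. If $H$ is finite and has no element of order $p$, this algebra is semisimple by Maschke's theorem.

▶ In this section $N$ is an abelian group and $R=K^\omega[N]$. We write $u_gu_hu_g^{-1}=\chi(g,h)u_h$, and put
$$N_0=\{h\in N:\chi(\cdot,h)=1\},\qquad Z=K^\omega[N_0].$$

**3.1. Proposition.** *The ideals of $R$ are the $\mathfrak aR$, with $\mathfrak a$ an ideal of $Z$. One has $\mathfrak aR\cap Z=\mathfrak a$, and the center of $R/\mathfrak aR$ is $Z/\mathfrak a$.*

*Proof.* We have $R=\bigoplus_{t\in N/N_0}Zu_t$. Under conjugation by the $u_g$, the summands are eigenspaces for the pairwise distinct characters $\chi(\cdot,t)$. So an ideal contains the components of each of its elements, and the assertions follow. □

We denote by $r_0(N)$ the torsion-free rank of $N$. For $p>0$, we denote by $r_p(N)$ the dimension over $\mathbb F_p$ of $\{h:h^p=1\}$.

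**3.2. Definition.** $N$ is a *tame abelian group* if it has a free abelian subgroup $F$ of finite rank such that $N/F$ is a torsion group with finite $p$-component. For $p=0$ this just means that $r_0(N)<\infty$.

**3.3. Proposition.** *Suppose that $r_0(N)<\infty$, and let $\mathfrak q$ be an ideal of $Z$.*

(i) *$Z$ has finite Krull dimension, which is zero if $N$ is a torsion group.*

(ii) *If $N$ is tame, the localizations of $Z$ at prime ideals are Noetherian.*

(iii) *For a maximal ideal $\mathfrak m$, the set of primes between $\mathfrak q$ and $\mathfrak m$ has finitely many minimal members.*

(iv) *If $r_p(N)<\infty$ and $k\ge1$, the ideal generated by $\{z\in Z:z^k\in\mathfrak q\}$ is nilpotent modulo $\mathfrak q$.*

*Proof.* All hypotheses pass to subgroups, so we may suppose that $N=N_0$. Let $F$ be free abelian with $N/F$ torsion, and chosen as in (3.2) if $N$ is tame. Then $Z$ is integral over the Laurent polynomial ring $K^\omega[F]$, which gives (i).

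Let $N_1/F$ be the subgroup of elements of order prime to $p$ in $N/F$ (all of $N/F$ if $p=0$), and put $Z_1=K^\omega[N_1]$. This is the directed union of the Noetherian rings $K^\omega[F']$, with $F'/F\subseteq N_1/F$ finite. The inclusions between these rings are étale, since they are obtained by successively adjoining roots of polynomials $X^n-u$, with $u$ a unit and $n$ invertible in $K$.

A filtered limit of Noetherian local rings is Noetherian if the transition maps are flat and each maximal ideal generates the later ones [13: 0, 10.3.1.3]. So the local rings of $Z_1$ are Noetherian.

If $N$ is tame, $Z$ is finite over $Z_1$, and (ii) follows. In general, either $Z=Z_1$ or each element of $Z$ has a $p^j$-th power in $Z_1$. Hence the primes of $Z$ containing $\mathfrak q$ correspond, preserving order, to those of $Z_1$ containing $\mathfrak q\cap Z_1$. This proves (iii).

For (iv) we use the Briançon–Skoda theorem in the form due to Lipman and Sathaye ([18], [15: Section 13.3]): if $J$ is an ideal in a regular Noetherian ring of dimension at most $d$, then the integral closure of $J^{d+1}$ lies in $J$.

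Put $d=r_0(N)+r_p(N)$ and $c=k(d+1)$, and take $z_1,\dots,z_c\in Z$ with $z_i^k\in\mathfrak q$. They lie in $K^\omega[F']$ for a finitely generated subgroup $F'$. This subgroup is generated by at most $d$ elements together with a finite subgroup without elements of order $p$. So $K^\omega[F']$ is a quotient of a Laurent polynomial ring $P$ in $d$ variables over a finite product of fields.

Lift each $z_i$ to $\tilde z_i\in P$, and let $J=(\tilde z_1^k,\dots,\tilde z_c^k)$. Then $(\tilde z_1\cdots\tilde z_c)^k\in(J^{d+1})^k$. So $\tilde z_1\cdots\tilde z_c$ is integral over $J^{d+1}$, and hence lies in $J$. Therefore $z_1\cdots z_c\in\mathfrak q$. □

## 4. Tame isotropy groups

**4.1. Definition.** A group is *tame* if it has a finite series of normal subgroups in which each factor is finite, or locally finite without elements of order $p$, or tame abelian.

A subgroup of a tame group has such a series of the same length. Virtually polycyclic groups are always tame. For $p=0$, so are elementary amenable groups of finite Hirsch length, because these are virtually solvable modulo a locally finite normal subgroup [14].

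**4.2. Definition.** Let $Q,\mathfrak c_1,\mathfrak c_2,\dots$ be ideals of a unital algebra. A nonzero left module $M$ is *adapted* to $(Q;\mathfrak c_n)$ if $QM=0$ and $\mathfrak c_nM=M$ for all $n$. Adapted right modules are defined similarly.

Nonzero quotients of adapted modules are adapted. In particular, an adapted cyclic module has an adapted irreducible quotient.

▶ In the next two lemmas $H$ is a countable group, $S=K^\omega[H]$, and $(Q;\mathfrak c_n)$ are ideals of $S$. We fix a normal subgroup $N$ of one of the three types in (4.1). In the tame abelian case $N_0$ is as in section (3), and in the other two cases we put $N_0=N$. Then $N_0$ is normal in $H$, and we write $R_0=K^\omega[N_0]$.

**4.3. Lemma.** *Suppose that $K$ is uncountable or that $N$ is a torsion group. If $S$ has an adapted left module, then there are an adapted left module $M$ and an irreducible right $R_0$-module $W$ with $W\otimes_{R_0}M\ne0$.*

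*Proof.* Let $M$ be an adapted left module.

*Case 1: $N$ is finite.* The radical $J$ of $R_0$ is nilpotent, so $(R_0/J)\otimes_{R_0} M\neq0$. Some irreducible summand of $R_0/J$ will therefore do.

*Case 2: $N$ is locally finite without elements of order $p$.* Write $R_0$ as the union of an increasing sequence of finite dimensional semisimple algebras $R_i$, $i\geq 1$, and fix a nonzero $m\in M$. Inductively choose primitive idempotents $f_i\in R_i$ with $f_{i+1}\le f_i$ and $f_im\ne0$. The maximal right ideals $(1-f_i)R_i$ increase, and their union $\mathfrak r$ is a maximal right ideal of $R_0$. Each element of $\mathfrak rM$ is killed by some $f_i$, so $m\notin\mathfrak rM$. Take $W=R_0/\mathfrak r$.

*Case 3: $N$ is tame abelian.* Here $R_0=Z$. We need a maximal ideal $\mathfrak m$ of $Z$ and an adapted module $M'$ with $\mathfrak mM'\ne M'$.

Suppose that $\mathfrak b$ is an ideal of $Z$ with $\mathfrak bM\ne M$. Localize at a maximal ideal where $M/\mathfrak bM$ survives. By (3.3.ii), $\mathfrak b$ then contains a product of primes containing it. So some prime $\mathfrak p\supseteq\mathfrak b$ has $\mathfrak pM\ne M$. By (3.3.i) we may therefore fix a prime $\mathfrak p$ such that
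$$\mathfrak pM\ne M,\qquad\text{and}\qquad\mathfrak bM=M\ \text{ for every ideal }\mathfrak b\supsetneq\mathfrak p .$$
If $\mathfrak p$ is maximal we are done. Otherwise $N$ is not torsion, so $K$ is uncountable.

We claim that, for $e\in S$ and $\mathfrak b\supsetneq\mathfrak p$,
$$\mathfrak be\subseteq\mathfrak pS+Q\ \Longrightarrow\ eM\subseteq\mathfrak pM. \tag{4.3.1}$$
Write $e=\sum_{i=1}^\ell z_iu_{g_i}$ with $z_i\in Z$, and use induction on $\ell$, the case $\ell=0$ being trivial. Put $u=u_{g_1}$. For $z\in\mathfrak b$, the element $e'=eu^{-1}zu-ze$ is a sum of $\ell-1$ terms of the same form, and $\mathfrak be'\subseteq\mathfrak pS+Q$. So $e'M\subseteq\mathfrak pM$. Since also $zeM\subseteq\mathfrak pM$, we get $eu^{-1}\mathfrak buM\subseteq\mathfrak pM$. But $u^{-1}\mathfrak buM=M$, and the claim is proved.

Renumber the ideals $\mathfrak c_n$ so that each occurs infinitely often. Using $\mathfrak c_nM=M$, choose $c_n\in\mathfrak c_n$ successively, so that $e_n=c_1\cdots c_n$ satisfies $e_nM\not\subseteq\mathfrak pM$. By (4.3.1), the class of $e_n$ in the left $Z/\mathfrak p$-module $S/(\mathfrak pS+Q)$ is not a torsion element. Hence there is a $Z$-linear map $\varphi_n$ from this module to the field of fractions of $Z/\mathfrak p$, with $\varphi_n(e_n)=1$.

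The algebra $Z'$ generated by $Z/\mathfrak p$ and the ranges of all the $\varphi_n$ has countable dimension. Let $\mathfrak m'$ be a maximal ideal of $Z'$. Its inverse image $\mathfrak m$ in $Z$ is maximal by (2.6). Since $\varphi_n$ maps $\mathfrak mS+Q$ into $\mathfrak m'$, we have
$$e_n\notin\mathfrak mS+Q\quad\text{for all }n. \tag{4.3.2}$$

Let $M'$ be the direct limit of $S/Q\to S/Q\to\cdots$, where the $n$-th map is right multiplication by $c_n$. It is the increasing union of cyclic modules $Sv_n$, $n\geq 0$, with $v_{n-1}=c_nv_n$. Thus $QM'=0$, and $\mathfrak c_nM'=M'$ because each ideal occurs infinitely often.

If $v_0\in\mathfrak mM'$, then $v_0=av_n$ for some $n$ and some $a\in\mathfrak mS$. So $(e_n-a)c_{n+1}\cdots c_k\in Q$ for some $k>n$, contradicting (4.3.2). Hence $\mathfrak mM'\ne M'$. □

By a *crossed product* of a group over an algebra $D$ we mean a unital algebra graded by that group, with identity component $D$ and a unit in each component.

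**4.4. Lemma.** *Let $M$ and $W$ be as in the conclusion of (4.3). There are a crossed product $\mathcal E$ of a subgroup of $H/N$ over a simple unital $K$-algebra, and ideals $(Q';\mathfrak c_n')$ of $\mathcal E$, such that:*

(i) *$\mathcal E$ has an adapted left module;*

(ii) *if $\mathcal E$ has an adapted irreducible right module, then so does $S$.*

*Proof.* Let $Y=W\otimes_{R_0}S$, and let $\mathcal E=\operatorname{End}_S(Y)$, acting on the left. As an $R_0$-module, $Y$ is the direct sum of the irreducible modules $W\otimes u_t$, $t\in H/N_0$. So $\mathcal E$ is graded by $H/N_0$, with
$$\mathcal E_t=\operatorname{Hom}_{R_0}(W,W\otimes u_t).$$
Nonzero homogeneous elements are invertible, by Schur's lemma. Thus $\mathcal E$ is a crossed product of a subgroup $\Gamma/N_0$ over the division algebra $\Delta=\operatorname{End}_{R_0}(W)$.

If $N_0=N$, this is the required form. In the abelian case $W=Z/\mathfrak m$, and $N\subseteq\Gamma$ since $Z$ is central in $K^\omega[N]$. We then regard $\mathcal E$ as graded by $\Gamma/N$. Its identity component is the endomorphism algebra of the $K^\omega[N]$-module $K^\omega[N]/\mathfrak mK^\omega[N]$. This is the quotient algebra itself, which is simple by (3.1).

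For an ideal $\mathfrak c$ of $S$, consider the ideal $\mathfrak c'=\{\varphi\in\mathcal E:\varphi Y\subseteq Y\mathfrak c\}$. We claim that
$$\mathfrak c'Y=Y\mathfrak c. \tag{4.4.1}$$
Indeed, $Y\mathfrak c$ is a sum of irreducible $R_0$-submodules $W'$. Each $W'$ is isomorphic to some $W\otimes u_t$, so $W'u_t^{-1}=\varphi(W\otimes1)$ for some $\varphi\in\mathcal E$. Then $W'\subseteq\varphi Y\subseteq Y\mathfrak c$, which proves the claim.

By (4.4.1), the nonzero left $\mathcal E$-module $Y\otimes_SM=W\otimes_{R_0}M$ is adapted to $(Q';\mathfrak c_n')$. This is (i).

For (ii), let $W_1$ be an adapted irreducible right $\mathcal E$-module. The $W$-isotypic component of $Y$ is a direct summand of $Y$ as a left $\mathcal E$-module. It is isomorphic to the nonzero free module $\mathcal E\otimes_\Delta W$. Hence the cyclic right $S$-module $W_1\otimes_{\mathcal E}Y$ is nonzero. It is adapted by (4.4.1), and we take an irreducible quotient. □

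**4.5. Lemma.** *Let $\mathcal E$ be a crossed product of a group $\Gamma$ over a simple unital algebra $D$ with center $C$, and let $T$ be the centralizer of $D$ in $\mathcal E$. Then $T$ is a twisted group algebra, over the field $C$, of a subgroup of $\Gamma$. Moreover, $\mathcal E$ is a free left $T$-module, and $\mathfrak c=(\mathfrak c\cap T)\mathcal E$ for every ideal $\mathfrak c$ of $\mathcal E$.*

*Proof.* The subalgebra $T$ is graded, and each $\mathcal E_t$ is a simple $D$-bimodule. If $0\ne v\in T\cap\mathcal E_t$, then $Dv=vD=\mathcal E_t$. So $v$ is invertible and $T\cap\mathcal E_t=Cv$. The degrees $t$ which occur form a subgroup $\Gamma'$, and $T$ is as stated. Furthermore $\mathcal E$ is free over $\bigoplus_{t\in\Gamma'}\mathcal E_t\cong D\otimes_CT$, which is free over $T$.

Let $0\ne c\in\mathfrak c$. Choose $\Phi\subseteq\operatorname{supp}(c)$ minimal among the supports of nonzero elements of $\mathfrak c$, and choose $t\in\Phi$. The identity components of the elements of $\mathfrak c$ supported in $\Phi t^{-1}$ form a nonzero ideal of $D$. So one such element $v$ has identity component $1$.

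By minimality, $dv-vd=0$ for all $d\in D$, that is, $v\in\mathfrak c\cap T$. If $c_t$ is the $t$-component of $c$, then $c-vc_t\in\mathfrak c$ has smaller support than $c$. Induction finishes the proof. □

**4.6. Theorem.** *Let $H$ be a countable tame group, and suppose that $K$ is uncountable or that $H$ is a torsion group. If $K^\omega[H]$ has a left module adapted to ideals $(Q;\mathfrak c_n)$, then it has an irreducible left module adapted to them.*

*Proof.* We first show that there is an adapted irreducible *right* module. We use induction on the length of a series as in (4.1), for all fields of characteristic $p$ simultaneously. The case of the trivial group is clear.

Let $N$ be the lowest term of the series, and apply (4.3) and (4.4). We obtain $\mathcal E$, ideals $(Q';\mathfrak c_n')$, and an adapted left $\mathcal E$-module $M_1$. Let $T$ be as in (4.5). That lemma shows that $M_1$ is adapted, as a $T$-module, to $(Q'\cap T;\mathfrak c'_n\cap T)$.

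Now $T$ is a twisted group algebra of a subgroup of $H/N$ over an extension field of $K$. By induction it has an adapted irreducible right module $W_0$. By (4.5), the cyclic right $\mathcal E$-module $W_0\otimes_T\mathcal E$ is nonzero and adapted. Passing to an irreducible quotient and using (4.4.ii) completes the induction.

Finally, the opposite algebra of $K^\omega[H]$ is again a twisted group algebra of $H$. Applying what we have proved to it turns the adapted right module into an adapted irreducible left module. □

**4.7. Theorem.** *Under (2.1), suppose that $B$ has countable dimension and that $B(x)$ is a quotient of $K^\omega[H]$, with $H$ countable and tame. Suppose also that $K$ is uncountable or that $H$ is a torsion group. If $V$ is an irreducible $B$-module with $V_{[x]}\ne0$, then $\operatorname{Ann}V$ is induced by a primitive ideal of $B(x)$.*

*Proof.* Let $I=\operatorname{Ann}V$. By (2.7) there are ideals $L_1,L_2,\ldots\supsetneq I$ such that every ideal properly containing $I$ contains some $L_n$. By (2.4), $V_{[x]}$ is adapted to $(\varepsilon(I);\varepsilon(L_n))$. Pulling back to $K^\omega[H]$ and using (4.6), we obtain an irreducible $B(x)$-module adapted to these ideals. It has both properties required in (2.4). □

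## 5. Abelian isotropy groups

In characteristic $p>0$ the group $C_{p^\infty}$ is not tame, and (4.6) fails for it, because the radical of its group algebra is idempotent. To treat such groups we must use the groupoid itself.

▶ In this section $(G,E)$ is a twisted ample groupoid, $A=L_c(G^{(0)})$ and $B=A_K(G,E)$. We suppose that the isotropy group $H=G(x)$ is abelian.

By [8: 13.2, 13.6], we have $R=K^\omega[H]$, and $\varepsilon$ is restriction to $H$. Let $Z$ be the center of $R$.

Let $\mathcal N$ be the set of normalizers given by continuous sections over compact open bisections. It contains $A$, spans $B$, and is closed under products, partial inverses and scalar multiples. Moreover $\varepsilon(\mathcal N\cap N_x^x)$ is the set of nonzero multiples of the $u_h$. Since $\mathcal N$ spans $B$, we may choose the $t_y$ of (2.2.iii) in $\mathcal N$.

**5.1. Lemma.** *Let $I\subsetneq L$ be ideals of $B$, with $I=\operatorname{Ind}(\varepsilon(I))$. There is $b\in L\setminus I$ whose matrix is, modulo $\varepsilon(I)$, diagonal with entries in $Z$.*

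*Proof.* Choose $b=n_1+\dots+n_\ell\in L\setminus I$, with $n_i\in\mathcal N$ and $\ell$ minimal. We claim that
$$b_{wy}\notin\varepsilon(I)\ \Longrightarrow\ n_i\in N_y^w\ \text{ for all }i. \tag{5.1.1}$$
Otherwise (2.2.ii) gives compact open sets $U\ni w$ and $U'\ni y$ with $1_Un_i1_{U'}=0$ for some $i$. Then $1_Ub1_{U'}\in L$ is a shorter sum with the same $(w,y)$ entry, which contradicts minimality.

Some entry $b_{wy}$ lies outside $\varepsilon(I)$, and the $(y,y)$ entry of $n_1^*b$ is a unit times $b_{wy}$. Replacing $b$ by $n_1^*b$, we may thus suppose that $n_1\in A$. By (5.1.1), the matrix of $b$ is then diagonal modulo $\varepsilon(I)$.

Suppose that $b_{yy}\notin\varepsilon(I)$. Put $c=t_y^*bt_y$ and $n_i'=t_y^*n_it_y$. By (5.1.1), $\varepsilon(n_i')$ is a multiple of some $u_{h_i}$, with $h_1=1$. Given $g\in H$, choose $n\in\mathcal N\cap N_x^x$ with $\varepsilon(n)=u_g$, and set
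$$c'=\sum_{i=2}^{\ell}(\chi(g,h_i)-1)\,n_i' .$$
Then
$$\varepsilon(c')=u_gb_{yy}u_g^{-1}-b_{yy}=\varepsilon(ncn^*-c)\in\varepsilon(L).$$
By (2.3.iii), some $1_Uc'1_U$ lies in $L$. Being a sum of fewer than $\ell$ elements of $\mathcal N$, it lies in $I$. Thus $\varepsilon(c')\in\varepsilon(I)$, so $b_{yy}$ is central modulo $\varepsilon(I)$. The conclusion follows from (3.1). □

**5.2. Theorem.** *Suppose that $H=G(x)$ is abelian, with $r_0(H)$ and $r_p(H)$ finite. Suppose also that $H$ is a torsion group, or that $\max(\dim B,\aleph_0)<|K|$. If $V$ is an irreducible $B$-module with $V_{[x]}\ne0$, then $\operatorname{Ann}V$ is induced by a maximal ideal of $B(x)$.*

*Proof.* Put $I=\operatorname{Ann}V$ and $M=V_{[x]}$, and write $\varepsilon(I)=\mathfrak qR$ as in (3.1). Choose a maximal ideal $\mathfrak m$ of $Z$ with $M_{\mathfrak m}\ne0$, and let
$$\mathfrak o=\{z\in Z: sz\in\mathfrak q\text{ for some }s\in Z\setminus\mathfrak m\}.$$
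Since $(\mathfrak oM)_{\mathfrak m}=0$, we have $\mathfrak oM\ne M$. So (2.4) gives $I=\operatorname{Ind}(\mathfrak qR)=\operatorname{Ind}(\mathfrak oR)$. We claim that also
$$I=\operatorname{Ind}(\sqrt{\mathfrak o}\,R). \tag{5.2.1}$$

If not, apply (5.1) to $L=\operatorname{Ind}(\sqrt{\mathfrak o}R)$. We get $b\in L\setminus I$ whose matrix is diagonal modulo $\mathfrak qR$, with entries $z_y\in\sqrt{\mathfrak o}$. Some $z_y$ lies outside $\mathfrak o$. Replacing $b$ by $t_y^*bt_y$, which is of the same form, we may suppose that $z_x\notin\mathfrak o$. Thus there are $s\in Z\setminus\mathfrak m$ and $k\ge1$ with
$$sz_x^k\in\mathfrak q,\qquad sz_x\notin\mathfrak q .$$

Choose $f\in B$ with $\varepsilon(f)=s$. Then $\varepsilon(fb^k)\in\varepsilon(I)$, so $1_Ufb^k1_U\in I$ for some $U\ni x$, by (2.3.iii). This says that $f_{wy}z_y^k\in\mathfrak qR$ for all $w,y\in U$ in the orbit of $x$.

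Write $f_{wy}=\sum_t\alpha_tu_t$ with $\alpha_t\in Z$, as in (3.1). Then $\alpha_tz_y^k\in\mathfrak q$, and hence $(\alpha_tz_y)^k\in\mathfrak q$. Consequently all entries of $e=1_Ufb1_U$ lie in $\mathfrak aR$, where $\mathfrak a$ is the ideal generated by $\{z\in Z:z^k\in\mathfrak q\}$.

By (3.3.iv) and (2.3.ii), a power of $\operatorname{Ind}(\mathfrak aR)$ lies in $I$. As $I$ is prime, $e\in I$. But $\varepsilon(e)$ is congruent to $sz_x$ modulo $\mathfrak qR$, a contradiction. This proves (5.2.1).

The ideal $\sqrt{\mathfrak o}$ is the intersection of the primes between $\mathfrak q$ and $\mathfrak m$, and hence of finitely many of them, by (3.3.iii). Using (2.3.ii) and the primeness of $I$ once more, we get $I=\operatorname{Ind}(\mathfrak pR)$ for one of these primes. If $H$ is torsion, then $\mathfrak p$ is maximal, and so is $\mathfrak pR$.

Otherwise take $\Sigma$ from (2.7), with $\kappa=\max(\dim B,\aleph_0)<|K|$. Each $\sigma\in\Sigma$ has an entry outside $\mathfrak pR$, and this entry has a coefficient $z_\sigma\in Z\setminus\mathfrak p$. Inverting all the $z_\sigma$ in $Z/\mathfrak p$ yields a domain of dimension at most $\kappa$. By (2.6) there is a maximal ideal $\mathfrak n\supseteq\mathfrak p$ of $Z$ containing no $z_\sigma$. Then $\operatorname{Ind}(\mathfrak nR)$ contains $I$ and misses $\Sigma$, so it equals $I$. □

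## 6. Counterexamples

We will use the following criterion. A unital ring is primitive if some proper left ideal meets $1+L$ for every nonzero ideal $L$. Indeed, a maximal left ideal containing it contains no nonzero ideal.

▶ Let a group $\Lambda$ act by automorphisms on a group $H$. Let it also act freely and minimally on a compact, totally disconnected Hausdorff space $X$. We let $G$ be the transformation groupoid of $H\rtimes\Lambda$, with $H$ acting trivially on $X$.

Then $G$ is minimal and Hausdorff, and all its isotropy groups equal $H$. Its untwisted Steinberg algebra is
$$B=L_c(X,K[H])\rtimes\Lambda ,$$
and the isotropy projection at $x$ sends $\sum f_\lambda\lambda$ to $f_1(x)$. For a $\Lambda$-invariant ideal $Q$ of $K[H]$ we put $I_Q=L_c(X,Q)\rtimes\Lambda$.

**6.1. Lemma.**

(i) *Each nonzero ideal of $B/I_Q$ contains the constant functions with values in $\lambda_1(\mathfrak a)\cap\dots\cap\lambda_k(\mathfrak a)$, for some nonzero ideal $\mathfrak a$ of $K[H]/Q$ and some $\lambda_j\in\Lambda$.*

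(ii) *Suppose that every primitive ideal $P\supseteq Q$ is $\Lambda$-invariant and different from $Q$. Then $I_Q$ is not induced by a primitive ideal at any point.*

*Proof.* (i) A nonzero ideal $L$ contains some $b=\sum f_\lambda\lambda$ with $f_1\ne0$. By freeness, choose a nonempty clopen set $U$ on which $f_1$ is a constant $a\ne0$, and which misses $\lambda U$ for the other $\lambda$ occurring in $b$. Then $a1_U=1_Ub1_U\in L$.

So $L$ contains $\lambda(\mathfrak a)1_{\lambda U}$ for all $\lambda$, where $\mathfrak a$ is the ideal generated by $a$. By minimality finitely many sets $\lambda_jU$ cover $X$. Refining them to a clopen partition proves the assertion.

(ii) If $I_Q=\operatorname{Ind}(P)$ with $P$ primitive, then $Q=\varepsilon(I_Q)\subseteq P$. So $P$ is invariant, and $I_Q\subsetneq I_P\subseteq\operatorname{Ind}(P)$, a contradiction. □

We write $\mathbb Z^{(\infty)}$ and $C_p^{(\infty)}$ for the direct sums of countably infinitely many copies of $\mathbb Z$ and $C_p$. The case of $C_p^{(\infty)}$ below is due to Otero Sánchez [21: Theorem 4.2].

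**6.2. Theorem.** *Let $K$ be any field, and let $H$ be $\mathbb Z^{(\infty)}$ or, if $p>0$, $C_p^{(\infty)}$. There is a second countable, minimal, Hausdorff ample groupoid, with all isotropy groups equal to $H$, which fails the Effros–Hahn property.*

*Proof.* Let $\Lambda=\langle\sigma\rangle\cong\mathbb Z$ act by translation on the $2$-adic integers, and by the shift on the standard generators $h_i$, $i\in\mathbb Z$, of $H$. Let $Q$ be the kernel of the surjection
$$K[H]\to\bar R=K[\xi_i:i\in\mathbb Z]/(\xi_i^2:i\in\mathbb Z),\qquad h_i\mapsto1+\xi_i .$$
The algebra $\bar R$ has a nonzero nil maximal ideal, which is its only primitive ideal. So (6.1.ii) applies, and it remains to see that $B/I_Q$ is primitive.

Put $e=\xi_0\sigma$. Then $e^k=\xi_0\cdots\xi_{k-1}\sigma^k\ne0$ for all $k$. Comparing degrees in $\sigma$, a left inverse of $1-e$ would have all the $e^k$ as homogeneous components. Hence $1-e$ generates a proper left ideal, and this left ideal contains every $1-e^k$.

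Each nonzero ideal of $\bar R$ contains $\xi_{-n}\cdots\xi_n$ for all large $n$. To see this, take a nonzero element and multiply it by the monomial complementary to one of its monomials of least degree. By (6.1.i), each nonzero ideal of $B/I_Q$ contains such a product, and hence contains $e^{2n+1}$. The criterion above now applies. □

The next example shows that the cardinality hypotheses in (4.7) and (5.2) are needed.

**6.3. Theorem.** *Over any field $K$ there is a minimal Hausdorff ample groupoid, with all isotropy groups equal to $\mathbb Z$, which fails the Effros–Hahn property. Its algebra has dimension $\max(|K|,\aleph_0)$, and the groupoid is second countable if $K$ is countable.*

*Proof.* Let $H=\mathbb Z$, so that $K[H]=K[t^{\pm1}]$. Let $\Lambda$ be the free group on symbols $\lambda_a$, $0\ne a\in K[t^{\pm1}]$, acting trivially on $H$. Being residually finite, $\Lambda$ embeds in a product of $|\Lambda|$ finite groups. Let $X$ be its closure there, on which it acts freely and minimally by translation.

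Primitive ideals of $K[t^{\pm1}]$ are nonzero, so (6.1.ii) applies to $Q=0$. It remains to see that $B$ is primitive.

Define a homomorphism $\theta:\Lambda\to K(t)^*$ by $\theta(\lambda_a)=a^{-1}$. Then $B$ acts on $L_c(X,K(t))$, with functions acting by multiplication and $\lambda f=\theta(\lambda)\,f\circ\lambda^{-1}$. The annihilator of the constant function $1$ is a proper left ideal containing every $1-a\lambda_a$. By (6.1.i), each nonzero ideal contains a nonzero constant $a$, and hence contains $a\lambda_a$. So the criterion applies. □

## 7. Applications to twisted Steinberg algebras

If $G$ is second countable, then $A_K(G,E)$ has countable dimension. Indeed, $G$ has countably many compact open bisections. Over each of these, local sections patch together to a nowhere vanishing continuous section, and every continuous section is a locally constant multiple of that one [8: 2.3].

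**7.1. Theorem.** *Let $(G,E)$ be a twisted ample groupoid. Suppose that each isotropy group $H$ satisfies one of the following:*

(i) *$H$ is locally finite and has no element of order $p$;*

(ii) *$H$ is abelian, with $r_0(H)$ and $r_p(H)$ finite, and either $H$ is torsion or $\max(\dim A_K(G,E),\aleph_0)<|K|$;*

(iii) *$H$ is tame, $G$ is second countable, and either $H$ is torsion or $K$ is uncountable.*

*Then the primitive ideals of $A_K(G,E)$ are precisely the ideals induced by primitive ideals of the twisted group algebras of the isotropy groups.*

*Proof.* In case (i), $K^\omega[H]$ is a directed union of semisimple algebras, so it is von Neumann regular. The result thus follows from (2.2.iv–v), together with (2.5), (5.2) and (4.7). □

A *section* of a group is a quotient of one of its subgroups. We can now state our main result.

**7.2. Theorem.** *Let $K$ be a field of characteristic $p\geq 0$, and let $H$ be a countable group satisfying one of the following:*

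(a) *$p=0$, and $H$ is virtually solvable or linear over some field;*

(b) *$H$ is abelian;*

(c) *$p>0$, and $H$ is virtually solvable with no section $C_{p^\infty}$.*

*Then the following are equivalent:*

(i) *every second countable twisted ample groupoid whose isotropy groups are sections of $H$ has the Effros–Hahn property over $K$;*

(ii) *the same holds for untwisted, minimal, Hausdorff groupoids;*

(iii) *$H$ has no section $\mathbb Z^{(\infty)}$, no section $C_p^{(\infty)}$ if $p>0$, and no section $\mathbb Z$ if $K$ is countable.*

*Proof.* Clearly (i) implies (ii), and (ii) implies (iii) by (6.2) and (6.3).

Assume (iii), and let $H'$ be a section of $H$. Every abelian section of $H'$ has finite $r_0$ and $r_p$, and $H'$ is torsion if $K$ is countable. In case (b) we may therefore apply (7.1.ii). In the other cases it suffices, by (7.1.iii), to show that $H'$ is tame.

In case (a), $H$ has no nonabelian free subgroup, since such a subgroup has $\mathbb Z^{(\infty)}$ as a section. By Tits [24], a linear group without nonabelian free subgroups has a solvable normal subgroup with locally finite quotient. So $H'$ has such a subgroup in any event, and the derived series of that subgroup shows that $H'$ is tame.

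In case (c), let $N$ be an abelian section of $H'$, and let $F\subseteq N$ be free abelian with $N/F$ torsion. The $p$-component of $N/F$ has finite rank and no Prüfer subgroup, so it is finite. Thus $N$ is tame, and hence so is $H'$. □

Without countability assumptions the condition becomes more restrictive.

**7.3. Corollary.** *Let $H$ be a group of any cardinality, and consider all twisted ample groupoids whose isotropy groups embed in $H$.*

(i) *If $H$ is abelian, they all have the Effros–Hahn property if and only if $H$ is a torsion group with $r_p(H)<\infty$.*

(ii) *If $p=0$ and $H$ is virtually solvable or linear, they all have the property if and only if $H$ is locally finite.*

*Proof.* Sufficiency follows from (7.1.i–ii), and necessity from (6.2) and (6.3). For (ii), recall that virtually solvable torsion groups and linear torsion groups are locally finite. □

The Kumjian–Pask algebra of a countable, finitely aligned $k$-graph is the Steinberg algebra of a second countable groupoid whose isotropy groups embed in $\mathbb Z^k$ [3].

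**7.4. Corollary.** *The Kumjian–Pask algebras over $K$ of all countable, finitely aligned higher-rank graphs have the Effros–Hahn property if and only if $K$ is uncountable.*

*Proof.* Sufficiency follows from (7.1.ii). Suppose that $K$ is countable, and consider the product of the one-vertex graph with two loops and the one-vertex graph with one loop. The algebra of this $2$-graph is
$$B=L_K(1,2)\otimes K[t^{\pm1}].$$
Its isotropy algebras are Laurent polynomial rings in $t$ and at most one more variable. Each of their maximal ideals contains a nonzero polynomial in the central element $t$, and hence induces a nonzero ideal. It is thus enough to show that $B$ is primitive. (Compare [20], where $L_R(1,2)$ is shown to be primitive for a Goldman domain $R$.)

List the nonzero elements of $K[t^{\pm1}]$ as $a_0=1,a_1,a_2,\dots$. Let $\Omega$ be the set of infinite words in $\{1,2\}$ with finitely many letters $1$. The generators $s_1,s_2$ of $L_K(1,2)$ act on functions $v:\Omega\to K(t)$ by
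$$(s_i^*v)(w)=v(iw),\qquad (s_iv)(jw)=\delta_{ij}v(w).$$
This makes these functions a $B$-module. Define
$$v(1^{n_1}2\,1^{n_2}2\cdots)=\prod_ia_{n_i}^{-1},$$
a product in which almost all factors are $1$. Then $a_n(s_1^ns_2)^*v=v$ for all $n$.

Since $L_K(1,2)$ is central simple, every nonzero ideal of $B$ contains some $a_n$. So the criterion of section (6) applies to the annihilator of $v$. □

Theorem (7.2) does not cover all virtually solvable groups in positive characteristic, and we have not been able to settle the remaining case.

**7.5. Question.** Let $p>0$, and let $H$ be a nonabelian virtually solvable group having $C_{p^\infty}$ as a section. Does (7.2.iii) still imply (7.2.i)?

## References

[1] S. A. Amitsur, "Algebras over infinite fields", *Proc. Amer. Math. Soc.* **7** (1956), 35–48.

[2] H. Bass, "Finitistic dimension and a homological generalization of semi-primary rings", *Trans. Amer. Math. Soc.* **95** (1960), 466–488.

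[3] L. O. Clark and Y. E. P. Pangalela, "Kumjian–Pask algebras of finitely aligned higher-rank graphs", *J. Algebra* **482** (2017), 364–397.

[4] E. C. Dade, "Group-graded rings and modules", *Math. Z.* **174** (1980), 241–262.

[5] P. Demeneghi, "The ideal structure of Steinberg algebras", *Adv. Math.* **352** (2019), 777–835.

[6] J. Dixmier, "Idéaux primitifs dans les algèbres enveloppantes", *J. Algebra* **48** (1977), 96–112.

[7] M. Dokuchaev and R. Exel, "The ideal structure of algebraic partial crossed products", *Proc. London Math. Soc.* **115** (2017), 91–134.

[8] M. Dokuchaev, R. Exel and H. Pinedo, "Twisted Steinberg algebras, regular inclusions and induction", arXiv:2504.11639.

[9] T. T. H. Duyen, D. Gonçalves and T. G. Nam, "On the ideals of ultragraph Leavitt path algebras", *Algebr. Represent. Theory* **27** (2024), arXiv:2109.10440.

[10] E. G. Effros and F. Hahn, "Locally compact transformation groups and C\*-algebras", Mem. Amer. Math. Soc. 75, 1967.

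[11] E. Formanek, "Group rings of free products are primitive", *J. Algebra* **26** (1973), 508–511.

[12] E. C. Gootman and J. Rosenberg, "The structure of crossed product C\*-algebras: a proof of the generalized Effros–Hahn conjecture", *Invent. Math.* **52** (1979), 283–298.

[13] A. Grothendieck, "Éléments de géométrie algébrique III, première partie", *Publ. Math. IHÉS* **11** (1961).

[14] J. A. Hillman and P. A. Linnell, "Elementary amenable groups of finite Hirsch length are locally-finite by virtually-solvable", *J. Austral. Math. Soc. Ser. A* **52** (1992), 237–241.

[15] C. Huneke and I. Swanson, "Integral closure of ideals, rings, and modules", Cambridge University Press, 2006.

[16] M. Ionescu and D. P. Williams, "The generalized Effros–Hahn conjecture for groupoids", *Indiana Univ. Math. J.* **58** (2009), 2489–2508.

[17] D. A. Jordan, "Primitivity in skew Laurent polynomial rings and related rings", *Math. Z.* **213** (1993), 353–371.

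[18] J. Lipman and A. Sathaye, "Jacobian ideals and a theorem of Briançon–Skoda", *Michigan Math. J.* **28** (1981), 199–222.

[19] W. S. Martindale III, "Prime rings satisfying a generalized polynomial identity", *J. Algebra* **12** (1969), 576–584.

[20] B. V. Nguyen, "Locally closed prime ideals and isotropy induction in Kumjian–Pask algebras over commutative rings", arXiv:2609.20230.

[21] Á. Otero Sánchez, "Two counterexamples to Exel's Effros–Hahn conjecture for ample groupoid algebras", arXiv:2612.28467.

[22] D. S. Passman, "Infinite crossed products", Academic Press, 1989.

[23] B. Steinberg, "Ideals of étale groupoid algebras and Exel's Effros–Hahn conjecture", *J. Noncommut. Geom.* **15** (2021), 829–839.

[24] J. Tits, "Free subgroups in linear groups", *J. Algebra* **20** (1972), 250–270.
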